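\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\NP}{\operatorname{NPdim}}

\begin{document}

\begin{center}
{\bf\Large A short proof of the Sahoo--Sastry theorem on
representation groups of slim dense near hexagons}\bigskip\\
(Claude. Autonomous unpublished manuscript)
\end{center}
\bigskip

\begin{quote}
{\bf Abstract.} Sahoo and Sastry proved that a non-abelian
representation group of a slim dense near hexagon $S$ is a 2-group of
exponent 4 whose order lies between $2^{1+\NP(S)}$ and
$2^{1+\dim V(S)}$. They also showed that it is extraspecial when the
lower bound is attained, and they determined its type. We give a short
proof of the whole theorem. In all cases with $\NP(S)>8$, the type
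follows from a congruence for the number of non-singular vectors of a
quadratic form.
\end{quote}

\section{Introduction}

The geometries in this note are \textit{slim partial linear spaces}
$S=(P,L)$: the \textit{lines} form a nonempty family $L$ of 3-subsets
of the set $P$ of \textit{points}, and two distinct lines share at
most one point. For distinct points $x,y$ of a line we write
$x\sim y$, and $x*y$ is the third point of that line. We assume that
the graph $(P,\sim)$ is connected. Its distance function is $d$, and
$\Gamma_i(x)$ is the set of points at distance $i$ from $x$. A
\textit{subspace} is a set of points closed under $*$, taken with the
lines it contains. It is \textit{convex} if it contains all shortest
paths between its points. We write $F_2P$ for the $F_2$-vector space
with basis $P$, and we identify a finite set of points with the sum of
its elements.

\subsection{Representations}

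\begin{definition}
(\cite{IPS}, p.525) A representation $(R,\psi)$ of $S$ assigns to each
point $x$ a subgroup $\psi(x)=\langle r_x\rangle$ of order $2$ of a
group $R$, in such a way that the $r_x$ generate $R$ and
$r_xr_y=r_{x*y}$ whenever $x\sim y$. It is called non-abelian if $R$
is.
\end{definition}

The \textit{universal representation module} $V(S)$ is the quotient of
$F_2P$ by the span of the lines.

\subsection{Slim dense near hexagons}

We call $S$ a \textit{near hexagon} if it has diameter 3 and the
distances from any point to the three points of any line are of the
form $j,j+1,j+1$. Points at distance 3 are \textit{opposite}. A near
hexagon is \textit{dense} if any two points at distance 2 have at
least two common neighbours. We need the following standard facts.

\begin{theorem}\label{structure}
Let $S$ be a slim dense near hexagon.
\begin{enumerate}
\item[$(a)$] (\cite{SY}, Proposition 2.5) Any two points at distance
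$2$ lie in a quad, that is, in a convex subspace which is a
generalized quadrangle of order $(2,t_2)$ for some $t_2\geq 1$.
\item[$(b)$] (\cite{BW}, Lemma 19) All points lie on the same number
$t+1$ of lines.
\item[$(c)$] (\cite{BW}, Corollary to Theorem 3) Each set
$\Gamma_3(x)$ induces a connected subgraph of $(P,\sim)$.
\end{enumerate}
\end{theorem}

A quad has $3(2t_2+1)\geq 9$ points. It is not a connected component
of $S$, so $t_2<t$. Let $A_3$ be the $P\times P$ matrix whose
$(x,y)$-entry is 1 if $x,y$ are opposite and 0 if not. Its rank over
$F_2$ is the \textit{near polygon embedding dimension} $\NP(S)$.

\begin{theorem}\label{list}
(\cite{BCHW}, Theorem 1.1) Up to isomorphism there are eleven slim
dense near hexagons. They are finite, with the following invariants.
\begin{center}\footnotesize
$\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
 &(i)&(ii)&(iii)&(iv)&(v)&(vi)&(vii)&(viii)&(ix)&(x)&(xi)\\ \hline
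|P|&759&729&891&567&405&243&81&135&105&45&27\\ \hline
\NP&22&24&20&20&20&18&12&8&8&8&8\\ \hline
\end{array}$
\end{center}
\end{theorem}

The usual constructions of $(i)$ to $(vii)$, for which see \cite{SY},
\cite{BCHW} and \cite{Dbook}, are stated in Section 4 where they are
used.

\subsection{Quadratic forms and extraspecial 2-groups}

A quadratic form $q$ on a $2m$-dimensional $F_2$-space is
\textit{non-degenerate} if its polar form $q(u+v)+q(u)+q(v)$ is. Its
\textit{sign} $\epsilon$ is then $+1$ if $q$ vanishes on some
$m$-dimensional subspace, and $-1$ otherwise. A vector $v$ is
\textit{non-singular} if $q(v)=1$. The number of such vectors is
\begin{equation}\label{count}
2^{m-1}(2^m-\epsilon)
\end{equation}
(see \cite{T}, Chapter 11).

A finite 2-group $G$ is \textit{extraspecial} if $Z(G)=G'=\Phi(G)$ has
order 2. Squaring is then a non-degenerate quadratic form
$G/Z(G)\to Z(G)\cong F_2$. Its dimension $2m$ and its sign determine
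$G$, which is accordingly denoted by $2^{1+2m}_{+}$ or $2^{1+2m}_{-}$
(see \cite{A}, Section 23).

\subsection{The main result}

We give a new proof of the following theorem of Sahoo and Sastry.

\begin{theorem}\label{main}
(\cite{SS2}, Theorem 1.6) For every non-abelian representation
$(R,\psi)$ of a slim dense near hexagon $S$, the following hold.
\begin{enumerate}
\item[$(a)$] $R$ has exponent $4$ and finite order $2^\beta$, with
$$1+\NP(S)\leq\beta\leq 1+\dim V(S).$$
\item[$(b)$] If $\beta=1+\NP(S)$, then $R$ is extraspecial. It is
$2_-^{1+\NP(S)}$ if $S$ is the near hexagon $(vi)$, and
$2_+^{1+\NP(S)}$ otherwise.
\end{enumerate}
\end{theorem}

The proof in \cite{SS2} begins with a detailed study of arcs and
representations of generalized quadrangles. It then builds a large
elementary abelian subgroup of $R$ for ten of the near hexagons, with
a separate computation for each of $(i)$ to $(v)$. For $(vi)$ it
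decomposes $R$ as a central product, using the geometry of disjoint
quads. De Bruyn and Sahoo \cite{DS} later generalized the structural
results on $R$ to slim near-polar spaces, and associated a polarized
embedding with each polarized non-abelian representation. Our Section
3 takes the same point of view, and we claim no novelty for it.
Existence and non-existence of representations are treated in
\cite{DSS} and \cite{SS3}. No result of these four papers is assumed
here.

Our contribution is the determination of the type, for which we know
of no earlier argument besides that of \cite{SS2}. The squaring form
of $R$ depends only on $S$, so it is invariant under all automorphisms
of $S$, whether or not they lift to $R$. One suitable automorphism of
odd order then gives the sign, by (\ref{count}). Where \cite{SS2}
works from the parameters of the near hexagons, we use their
constructions to write down this automorphism. The near hexagon $(vi)$
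turns out to be exceptional just because $18/2$ is odd.

Section 2 introduces the quadratic form of $S$, and Section 3 relates
it to $R$. The proof of Theorem \ref{main} is completed in Section 4.

\section{Elementary Properties}

From now on $S=(P,L)$ is a slim dense near hexagon. By definition,
each point is opposite to either none or exactly two of the points of
a line.

\begin{lemma}\label{distinct}
The sets $\Gamma_3(x)$, $x\in P$, are nonempty and pairwise distinct.
\end{lemma}

\begin{proof}[\bf Proof]
Let $d(x,y)=2$, and take a quad containing $x$ and $y$. As $t_2<t$,
some line through $y$ leaves this quad. By convexity the line contains
no neighbour of $x$, so its two other points lie in
$\Gamma_3(x)\setminus\Gamma_3(y)$. Every $x$ has a point at distance
2, so no $\Gamma_3(x)$ is empty. If $d(x,y)=1$, a point opposite to
$x*y$ is opposite to exactly one of $x,y$. If $d(x,y)=3$, then
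$y\in\Gamma_3(x)\setminus\Gamma_3(y)$.
\end{proof}

For $X\subseteq P$, let $q(X)$ be the number, modulo 2, of unordered
pairs of opposite points in $X$. This is a quadratic form on $F_2P$
whose polar form $f$ has matrix $A_3$. Let $N$ be the radical of $f$
and put
$$W=W(S)=F_2P/N,\qquad \dim W=\NP(S)=2m.$$
This is the space of the near polygon embedding of \cite{BCHW}. The
form $q$ is additive on $N$, and every line $l$ satisfies $l\in N$ and
$q(l)=0$. By Lemma \ref{distinct}, distinct points have distinct
images in $W$. Automorphisms of $S$ preserve $q$ and $N$.

\begin{definition}
We say that $S$ has sign $\epsilon$ if $q$ vanishes on $N$ and the
non-degenerate form which it induces on $W$ has sign $\epsilon$.
\end{definition}

The next observation is standard. For $p=3$ it is the familiar fact
that a Hermitian form on $F_4^m$ gives a quadratic form of sign
$(-1)^m$.

\begin{lemma}\label{congruence}
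If a non-degenerate quadratic form of dimension $2m$ and sign
$\epsilon$ has an isometry of odd prime order $p$ fixing no nonzero
vector, then $\epsilon\equiv 2^m\pmod p$.
\end{lemma}

\begin{proof}[\bf Proof]
The non-singular vectors fall into orbits of length $p$, so $p$
divides (\ref{count}).
\end{proof}

Call an automorphism of $S$ a \textit{rotation} if each of its orbits
on $P$ is a line. These orbits form what is known as a spread of
symmetry (see \cite{Dspread}).

\begin{proposition}\label{rotation}
If $S$ admits a rotation $g$, then $S$ has sign $(-1)^m$.
\end{proposition}

\begin{proof}[\bf Proof]
For every $X\in F_2P$, the vector $X+gX+g^2X$ is a sum of lines. If
$X\in N$, this gives $0=q(X+gX+g^2X)=3q(X)$, so $q$ vanishes on $N$.
It also shows that $1+g+g^2=0$ on $W$, so $g$ fixes no nonzero vector
of $W$. Now apply Lemma \ref{congruence} with $p=3$.
\end{proof}

\begin{proposition}\label{subspace}
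Let $S_0=(P_0,L_0)$ be a subspace of $S$ which is a dense near hexagon
with $\NP(S_0)=\NP(S)$. If $S$ has sign $\epsilon$, then so does
$S_0$.
\end{proposition}

\begin{proof}[\bf Proof]
Collinearity in $S_0$ is induced from $S$, so distances at most 2 in
$S_0$ are unchanged in $S$. Let $x,y$ be opposite in $S_0$. A line of
$S_0$ through $y$ has its points at distances $2,3,3$ from $x$ in
$S_0$. In $S$ the first distance is 2 and the others are at least 2,
so they are again $2,3,3$. Hence the form $q$ of $S$ restricts to that
of $S_0$.

The restriction of $f$ to $F_2P_0$ thus has rank $\NP(S_0)=\dim W(S)$,
so the natural map $F_2P_0\to W(S)$ is onto. Its kernel is therefore
the radical of this restriction, and it induces an isometry
$W(S_0)\to W(S)$.
\end{proof}

\section{Initial Results}

Let $(R,\psi)$ be a non-abelian representation of $S$. The following
proposition is known (\cite{SS1}, Theorem 2.9; \cite{SS2}, Proposition
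4.1). We include a direct proof. The use of a grid and of the
connectedness of $\Gamma_3(x)$ is taken from \cite{SS2}.

\begin{proposition}\label{commutators}
There is a central involution $\theta\in R$ such that
$[r_x,r_y]=\theta^{A_3(x,y)}$ for all $x,y\in P$.
\end{proposition}

\begin{proof}[\bf Proof]
If $x\sim y$, then $r_xr_y=r_{x*y}=r_yr_x$. Let $d(x,y)=2$, and let
$a,b$ be two common neighbours of $x$ and $y$. In a quad, collinearity
is a bijection between any two disjoint lines. So the quadrangle
$a,x,b,y$ extends to a grid
$$\begin{array}{ccc}
a&x&a*x\\ y&b&y*b\\ a*y&x*b&c
\end{array}$$
whose rows and columns are lines. The last column and the last row
give $r_ar_xr_yr_b=r_c=r_ar_yr_xr_b$, so $r_x$ and $r_y$ commute.

If $y\sim z$ in $\Gamma_3(x)$, then $d(x,y*z)=2$, and hence
$$[r_x,r_z]=[r_x,r_{y*z}r_y]=[r_x,r_y].$$
As $\Gamma_3(x)$ is nonempty and connected, $[r_x,r_y]$ takes a single
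value $\theta_x$ for $y\in\Gamma_3(x)$. Clearly
$\theta_x=\theta_y^{-1}$ for opposite $x,y$.

Let $x$ be a point of a line $l$. A point opposite to $x$ is opposite
to a second point $x'$ of $l$, and then $\theta_x=\theta_{x'}$. So
$x\mapsto\theta_x$ takes no value exactly once on $l$. Since $|l|=3$,
it is constant on $l$. By connectedness it has a constant value
$\theta$ on $P$, and $\theta=\theta^{-1}$. Each $r_x$ inverts
$\theta=(r_xr_y)^2$, where $y\in\Gamma_3(x)$, so $\theta$ is central.
Finally, $\theta\neq1$ because $R$ is non-abelian.
\end{proof}

\begin{proposition}\label{order}
$R$ is a $2$-group of exponent $4$, and
$$2^{1+\NP(S)}\leq |R|\leq 2^{1+\dim V(S)}.$$
If the lower bound is attained, then $S$ has a sign $\epsilon$ and
$R=2_\epsilon^{1+\NP(S)}$.
\end{proposition}

\begin{proof}[\bf Proof]
By Proposition \ref{commutators}, $R/\langle\theta\rangle$ is abelian,
so it is a quotient of $V(S)$. This gives the upper bound. As $R$ is
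non-abelian, it also shows that $R$ is a 2-group of exponent 4 with
$R'=\Phi(R)=\langle\theta\rangle$.

For $X\subseteq P$, let $r_X$ be the product of the $r_x$, $x\in X$,
in some fixed order. Interchanging two adjacent factors $r_x,r_y$
multiplies a product by $\theta^{A_3(x,y)}$. Therefore
$$r_X^2=\theta^{q(X)},\qquad [r_X,r_Y]=\theta^{f(X,Y)}.$$
By the second formula, the surjective homomorphism $F_2P\to R/Z(R)$,
$X\mapsto r_XZ(R)$, has kernel $N$. Hence $|R|=2^{\NP(S)}|Z(R)|$,
which gives the lower bound. If it is attained, then
$Z(R)=\langle\theta\rangle$ and $R$ is extraspecial. The first formula
then shows that $q$ vanishes on $N$ and induces the squaring form on
$W\cong R/Z(R)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition \ref{order}, we may assume that $S$ has a sign
$\epsilon$, and it remains to show that $\epsilon=-1$ for $(vi)$ and
$\epsilon=+1$ otherwise.

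\subsection{The near hexagons $(viii)$ to $(xi)$}

Here $m=4$. A quad contains no pair of opposite points, so $q$
vanishes on the span of its image in $W$. This span contains at least
9 vectors, so its dimension is at least 4. Hence $\epsilon=+1$.

\subsection{The near hexagons $(ii)$ to $(vii)$}

Here $m=12,10,10,10,9,6$, respectively, so we must show that
$\epsilon=(-1)^m$. The near hexagons $(iv)$ and $(v)$ are subspaces of
$(iii)$; see (\cite{Dbook}, p.159) and \cite{Dherm}, or the summary in
(\cite{SS3}, Section 2). By Propositions \ref{rotation} and
\ref{subspace}, it suffices to give a rotation of each of the other
four.

\smallskip
$(ii)$ The points are the cosets of the extended ternary Golay code in
$F_3^{12}$. The lines are the sets $\{x,x+e_i,x-e_i\}$, where
$e_1,\dots,e_{12}$ is the standard basis. Adding $e_1$ is a rotation.

\smallskip
$(iii)$ The points are the totally isotropic 3-spaces of $F_4^6$ for
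the Hermitian form $\sum u_iv_i^2$. A line consists of the three
points containing a totally isotropic 2-space. Let
$g=\operatorname{diag}(\omega,1,1,1,1,1)$, where $\omega\in F_4$ has
order 3. This isometry is the identity on the non-degenerate 5-space
$H=e_1^\perp$. No point $x$ lies in $H$, so $x,gx,g^2x$ are on the
line defined by $x\cap H$. They are distinct: if $gx=x$ and
$v\in x\setminus H$, then $x$ contains the non-isotropic vector
$gv-v=(\omega-1)v_1e_1$. Thus $g$ is a rotation.

\smallskip
$(vi)$ This is the glued near hexagon $Q(5,2)\otimes Q(5,2)$ (see
\cite{Dglue}). In coordinates,\footnote{The model is easily checked.
The maps $(u,v,c)\mapsto(u+a,v+b,c+\det(a,u)+\det(b,v)+e)$ are
automorphisms, and they are transitive on points. The number of
nonzero entries among $u,v,c$ takes values $j,j+1,j+1$ on each line,
and replacing any one nonzero entry by zero gives a collinear point.
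So this number is the distance from the origin, and the geometry is a
slim dense near hexagon on 243 points.} its points are the triples
$(u,v,c)\in F_3^2\times F_3^2\times F_3$, and its lines are the sets
\begin{gather*}
\{(u,v,c+k):k\in F_3\},\\
\{(u+kw,\,v,\,c+k\det(u,w)):k\in F_3\},\\
\{(u,\,v+kw,\,c+k\det(v,w)):k\in F_3\},
\end{gather*}
where $0\neq w\in F_3^2$. Adding 1 to $c$ is a rotation.

\smallskip
$(vii)$ This is the direct product of the generalized quadrangle of
order $(2,4)$ with a line. A cyclic permutation of the second factor
is a rotation.

\subsection{The near hexagon $(i)$}

Here $m=11$. The points are the blocks of the Steiner system
$S(5,8,24)$, and the lines are the triples of pairwise disjoint
blocks. So the Mathieu group $M_{24}$ provides an automorphism $g$ of
order 23. It acts nontrivially on $W$, since distinct points have
distinct images there.

As $g$ has odd order, $W$ is the orthogonal direct sum of the fixed
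space of $g$ and the nonzero space $(g-1)W$. The latter is therefore
non-degenerate, so its dimension $k$ is even. Its nonzero vectors fall
into orbits of length 23, so $2^k\equiv1\pmod{23}$. Since
$2^{11}=23\cdot89+1$, the order of 2 modulo 23 is 11. Hence $k=22$,
and $g$ fixes no nonzero vector of $W$. Lemma \ref{congruence} gives
$\epsilon\equiv2^{11}\equiv1\pmod{23}$, so $\epsilon=+1$. This proves
Theorem \ref{main}.\qed

\end{document}
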